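\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\def\epsilon{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof for rainbow spanning trees in random subgraphs of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph on $n$ vertices. We keep each edge of $G$ independently with probability $p$ and give each surviving edge a uniformly random color from $[n-1]$. Bradshaw proved that if $G$ is $d$-regular and $\Omega(n)$-edge-connected and $p=(2+\epsilon)\frac{\log n}{d}$, then the resulting graph asymptotically almost surely has a rainbow spanning tree. We give a short, self-contained proof of this theorem, in which Rado's condition is checked using one tail bound for the number of components of a random subgraph. The proof needs only minimum degree $d$ and edge-connectivity $\omega(n/\log n)$, and this connectivity requirement is best possible.
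\end{abstract}
\maketitle

\section{Introduction}

A subgraph of an edge-colored graph is \emph{rainbow} if no two of its edges share a color. The graphs that have a rainbow spanning tree are characterized by a condition resembling that of Hall's theorem. When there are $n$ vertices and $n-1$ available colors, the condition asks that the edges of any $k$ colors form a spanning subgraph with at most $n-k$ components. This is a case of Rado's theorem \cite{Rado} on independent transversals, and the version for any number of colors is given by Schrijver \cite{Schrijver} and Suzuki \cite{Suzuki}.

The random version of the problem goes back to Frieze and McKay \cite{FM}. They showed that if randomly colored edges are added one by one to an empty graph, then \emph{asymptotically almost surely} (\emph{a.a.s.}), meaning with probability tending to $1$ as $n\to\infty$, a rainbow spanning tree appears as soon as the graph is connected and has $n-1$ colors. Bal, Bennett, Frieze, and Pra\l{}at \cite{BBFP} extended this to edges that carry several colors. Both papers verify the condition above, with estimates tailored to the complete graph. More recently, Han and Yuan \cite{HY} proved a general theorem on rainbow thresholds, which Aigner-Horev, Hefetz, Person, and Trushkin \cite{AHPT} applied to pseudorandom graphs. That theorem covers many spanning structures but does not determine leading constants.

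In this paper, the host is a fixed simple graph $G$, and $G_p$ denotes the spanning subgraph that contains each edge of $G$ independently with probability $p$. Bradshaw \cite{Bradshaw} proved the following theorem about this model.

\begin{theorem}[\cite{Bradshaw}]
\label{thmOld}
Fix $\epsilon>0$. Suppose that $G$ has $n$ vertices and is $d$-regular and $\lambda$-edge-connected, where $d\geq\lambda=\Omega(n)$, and set $p=(2+\epsilon)\frac{\log n}{d}$. When the edges of $G_p$ receive independent uniform colors from $[n-1]$, there is a.a.s.~a rainbow spanning tree in $G_p$.
\end{theorem}

The original proof, which is the only earlier one that we know of, obtains an almost spanning rainbow forest from a perfect matching in a random bipartite graph. It then completes the forest through a search tree of edge replacements and about $\log^3 n$ rounds of exposure. Our proof needs none of these steps, and it gives a stronger statement.

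\begin{theorem}
\label{thmMain}
The conclusion of Theorem \ref{thmOld} holds for every $\lambda$-edge-connected graph $G$ on $n$ vertices with minimum degree at least $d$, provided that $d\geq\lambda=\omega(n/\log n)$.
\end{theorem}

The assumption on $\lambda$ cannot be weakened. If $G$ consists of two copies of $K_{n/2}$ joined by a matching of $O(n/\log n)$ edges, and $d=n/2-1$, then $G_p$ misses the whole matching with probability bounded away from $0$.

Our strategy is to bound, for each $k$, the probability that some set of $k$ colors leaves too many components. For small $k$, we take a union bound over these sets. For large $k$, we instead test a single random set of slightly fewer than $k$ colors. The individual tools are not new. The process with exponential arrival times in Lemma \ref{lemTail} is Lomonosov's evolution process from network reliability (see \cite{EGL}), and Karger \cite{Karger} used related waiting-time arguments for sampling in matroids. The random test set is an analogue, for color classes, of the sprinkling inequality of Aizenman, Chayes, Chayes, Fr\"ohlich, and Russo \cite{ACCFR}. Our contribution is to combine these tools in a way that avoids counting cuts or partitions of $G$.

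\section{Tools}
\label{secTools}

We write $c(H)$ for the number of components of a graph $H$, including isolated vertices. If $H$ is edge-colored and $K$ is a set of colors, then $H_K$ is the spanning subgraph formed by the edges with a color in $K$. We begin with Rado's condition. For completeness, we include the standard proof, which follows Welsh \cite{Welsh}.

\begin{theorem}[\cite{Rado}]
\label{thmRado}
Let $H$ be a graph on $n$ vertices with edges colored from $[n-1]$. If $c(H_K)\leq n-|K|$ for every $K\subseteq[n-1]$, then $H$ has a rainbow spanning tree.
\end{theorem}
\begin{proof}
We may assume that $H$ is edge-minimal subject to the hypothesis. Taking $K=[n-1]$ shows that $H$ is connected, so it is enough to show that $H$ is rainbow. Suppose that two edges $x,y$ both have color $j$. By minimality, there are sets $K,K'\subseteq[n-1]\setminus\{j\}$ for which $A=H_{K\cup\{j\}}-x$ and $B=H_{K'\cup\{j\}}-y$ satisfy $c(A)\geq n-|K|$ and $c(B)\geq n-|K'|$. As $A\cup B=H_{K\cup K'\cup\{j\}}$ and $A\cap B\supseteq H_{K\cap K'}$, the hypothesis gives
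\[
c(A\cup B)+c(A\cap B)\leq 2n-|K|-|K'|-1<c(A)+c(B).
\]
Now add the edges of $E(B)\setminus E(A)$ one at a time to both $A$ and $A\cap B$. An edge that merges two components of the first graph also merges two components of the second. Hence $c(A)-c(A\cup B)\leq c(A\cap B)-c(B)$, a contradiction.
\end{proof}

Next, we need two lemmas about uncolored graphs. Let $G$ be a $\lambda$-edge-connected graph on $n$ vertices with minimum degree at least $d\geq\lambda\geq1$. For $2\leq i,t\leq n$, we define
\[
a_i=\frac12\max\{\lambda i,\ di-n\}
\qquad\text{and}\qquad
h_t=\sum_{i=t}^{n}\frac1{a_i}.
\]
Note that $a_i$ increases with $i$.

\begin{lemma}
\label{lemCross}
If a spanning subgraph of $G$ has $i\geq2$ components, then at least $a_i$ edges of $G$ have their ends in different components.
\end{lemma}
\begin{proof}
At least $\lambda$ edges of $G$ leave each component. Moreover, at least $i-n/d$ components have at most $d$ vertices, and at least $s(d-s+1)\geq d$ edges leave a component with $s\leq d$ vertices. Each edge is counted at most twice, so both bounds follow.
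\end{proof}

\begin{lemma}
\label{lemTail}
For $2\leq t\leq n$, $0\leq q\leq1$, and $0<\delta<1$,
\[
\Pr\bigl(c(G_q)\geq t\bigr)\leq\exp\left(-\delta a_t\left(q-\frac{h_t}{1-\delta}\right)\right).
\]
\end{lemma}
\begin{proof}
Starting from the empty graph on $V(G)$, let the edges of $G$ arrive at independent exponential times of mean $1$. The number of components falls from $n$ to $1$ in unit steps. Let $W_i$ be the length of time for which it equals $i$, and let $W=W_t+\dots+W_n$. Each edge arrives by time $q$ with probability $1-e^{-q}\leq q$, so $\Pr(c(G_q)\geq t)\leq\Pr(W>q)$.

Let $\theta=\delta a_t$ and $i\geq t$, and condition on the process up to the moment when it first has $i$ components. By Lemma \ref{lemCross}, there are $z\geq a_i$ edges between different components. None of them has arrived yet, and $W_i$ is the time until the first one does. By memorylessness, $W_i$ is exponential with rate $z$. Since $z-\theta\geq(1-\delta)a_i$, the conditional expectation of $e^{\theta W_i}$ is
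\[
1+\frac{\theta}{z-\theta}\leq\exp\left(\frac{\theta}{(1-\delta)a_i}\right).
\]
Applying this for $i=t,\dots,n$ in turn gives $\E[e^{\theta W}]\leq\exp(\theta h_t/(1-\delta))$. The lemma follows from Markov's inequality, $\Pr(W>q)\leq e^{-\theta q}\,\E[e^{\theta W}]$.
\end{proof}

\section{Proof of Theorem \ref{thmMain}}
\label{secProof}

We assume throughout that $n$ is large, and we fix a constant $0<\eta<\frac13$ small enough that
\begin{equation}
\label{eqEta}
(1-3\eta)\left(1+\frac\epsilon2\right)\geq1+\eta.
\end{equation}

\subsection{Strategy outline}
Let $H$ be the randomly colored graph $G_p$. For a fixed set $K$ of colors, each edge of $G$ lies in $H_K$ independently with probability $q=p|K|/(n-1)$, so $H_K$ is distributed as $G_q$. For $1\leq k\leq n-1$, we write
\[
t=n-k+1,
\]
and we call a set $K$ of $k$ colors \emph{bad} if $c(H_K)\geq t$. Let $P_k$ be the probability that some set of $k$ colors is bad. By Theorem \ref{thmRado}, it suffices to show that $\sum_k P_k=o(1)$. We treat the ranges $k\leq\eta n$ and $k>\eta n$ separately.

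\subsection{Small sets of colors}
\label{secSmall}
Suppose that $k\leq\eta n$, and let $q=pk/(n-1)$. Since $t\geq(1-\eta)n$ and $d\geq1/\eta$, we have
\begin{equation}
\label{eqRate}
a_t\geq\frac{dt-n}{2}\geq(1-2\eta)\frac{dn}{2}.
\end{equation}
Together with \eqref{eqEta}, this gives $(1-\eta)a_tq\geq(1+\eta)k\log n$. Also, $a_th_t\leq k$, because $h_t$ is a sum of $k$ terms that are each at most $1/a_t$. We apply Lemma \ref{lemTail} with $\delta=1-\eta$ to each of the at most $n^k$ sets of $k$ colors, and we obtain
\begin{equation}
\label{eqSmall}
P_k\leq n^k\exp\left(\frac k\eta-(1+\eta)k\log n\right)=\left(e^{1/\eta}n^{-\eta}\right)^k.
\end{equation}

\subsection{Large sets of colors}
\label{secLarge}
Suppose now that $k>\eta n$. Let $m=\lceil(1-\eta)k\rceil$, and choose a set $M$ of $m$ colors uniformly at random, independently of $H$. A given set of $k$ colors contains $M$ with probability
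\[
\binom km\Big/\binom{n-1}m=\prod_{i=k+1}^{n-1}\frac{i-m}{i}\geq\eta^{2t},
\]
since there are $t-2$ factors and $i-m>\eta k>\eta^2 i$ in each of them. If $M$ lies inside a bad set of $k$ colors, then $c(H_M)\geq t$. Conditioning on $H$ therefore shows that $\Pr(c(H_M)\geq t)\geq\eta^{2t}P_k$. In other words,
\begin{equation}
\label{eqTest}
P_k\leq\eta^{-2t}\Pr\bigl(c(G_q)\geq t\bigr),\qquad\text{where }q=\frac{pm}{n-1}.
\end{equation}

To apply Lemma \ref{lemTail}, we compare both $q$ and $h_t$ with
\[
L=\frac2d\cdot\frac{k\log n}{n-1}\geq\frac{2\eta\log n}{d}.
\]
By \eqref{eqEta}, we have $(1-\eta)q\geq(1-\eta)^2(1+\frac\epsilon2)L\geq(1+\eta)L$. The definition of $a_i$ gives
\[
\frac1{a_i}-\frac2{di}=\frac{di-2a_i}{d\,i\,a_i}\leq\frac{2n}{d\lambda i^2},
\]
and summing over $t\leq i\leq n$ yields
\begin{equation}
\label{eqMean}
h_t\leq\frac2d\log\frac n{n-k}+\frac{2n}{d\lambda}\leq L+\frac{2n}{d\lambda}\leq\left(1+\frac\eta2\right)L.
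\end{equation}
The second inequality holds because $x\mapsto\log\frac n{n-x}$ is convex on $[0,n-1]$ and agrees with $\frac{x\log n}{n-1}$ at both endpoints. The third holds because $n/\lambda=o(\log n)$.

It follows that $q-\frac{h_t}{1-\eta}\geq\frac\eta2L\geq\frac{\eta^2\log n}d$. We now use \eqref{eqTest} and Lemma \ref{lemTail} with $\delta=\eta$. As $a_t\geq\lambda t/2$ and $d\leq n$, we obtain
\begin{equation}
\label{eqLarge}
P_k\leq\eta^{-2t}\exp\left(-\frac{\eta^3a_t\log n}{d}\right)\leq\left(\eta^{-2}\exp\left(-\frac{\eta^3\lambda\log n}{2n}\right)\right)^t.
\end{equation}

The bases of the final powers in \eqref{eqSmall} and \eqref{eqLarge} do not depend on $k$, and both tend to $0$. Thus $\sum_kP_k$ is bounded by two geometric series that are each $o(1)$. This proves Theorem \ref{thmMain}, and with it Theorem \ref{thmOld}. \qed

\section{Conclusion}

Bradshaw \cite{Bradshaw} asked for conditions under which a randomly colored random subset of a matroid contains a rainbow basis. In a related model, Dong and Geelen \cite{DG} showed that if $3\lceil\log r\rceil$ random elements are drawn from each of $r$ bases of a rank-$r$ matroid, then a transversal basis exists with probability at least $\frac12$. Our argument gives the following sufficient condition in Bradshaw's model.

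\begin{theorem}
\label{thmMatroid}
Fix $\epsilon>0$, and consider a matroid of rank $r$ with $b$ pairwise disjoint bases. Keep each element independently with probability $p\geq(1+\epsilon)\frac{\log r}{b}$, and give the surviving elements independent uniform colors from $[r]$. Then a.a.s.~as $r\to\infty$, the surviving elements contain a rainbow basis.
\end{theorem}
\begin{proof}
Let $n=r+1$ and $d=2b$. By monotonicity, we may assume that $p=(2+\epsilon)\frac{\log n}d$. For a set $A$ of elements, let $c(A)=n-\operatorname{rank}(A)$. If $c(A)=i$, then each of the $b$ bases has at least $i-1$ elements outside the span of $A$, so Lemma \ref{lemCross} is replaced by the bound $a_i=d(i-1)/2$. The proofs of Theorem \ref{thmRado} and Lemma \ref{lemTail} carry over, with raising the rank in place of merging two components.

Section \ref{secProof} uses the values $a_i$ only in \eqref{eqRate}, \eqref{eqMean}, and the last step of \eqref{eqLarge}. The outer inequality of \eqref{eqRate} holds because $a_t=d(n-k)/2$. The bound $h_t\leq(1+\frac\eta2)L$ of \eqref{eqMean} holds because $h_t\leq\frac2d(\log\frac n{n-k}+1)\leq L+\frac2d$. Finally, $a_t\geq dt/4$, so \eqref{eqLarge} becomes $P_k\leq(\eta^{-2}n^{-\eta^3/4})^t$. Hence $\sum_kP_k=o(1)$ as before.
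\end{proof}

The coefficient $1+\epsilon$ in Theorem \ref{thmMatroid} cannot be replaced by $1-\epsilon$. If the $b$ bases cover the matroid, then only about $(1-\epsilon)r\log r$ elements would survive, and a.a.s.~some color would be missing. We do not know whether the hitting-time theorem of Frieze and McKay, which is finer than our result when $G=K_n$, holds for all graphs covered by Theorem \ref{thmMain}.

\end{document}
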